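\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}
\title{A pigeonhole proof of the bound $4(k-1)$\\ for $2$-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with blue and red edges, in which each vertex lies in a blue $k$-clique and in a red $k$-clique, has at least $4(k-1)$ vertices. We give a short proof of this known theorem, using only the pigeonhole principle and one double count. The argument also yields the extremal graphs and the bound for cliques of two different sizes.
\end{abstract}

\section{Introduction}

By a \emph{$2$-colored graph} we mean a finite simple graph, with at least one vertex, each of whose edges is either blue or red. Suppose that each vertex lies in a $k$-clique of each of the two colors. How few vertices can there be? Bucic, Lidick\'y, Long and Wagner~\cite{BLLW} were led to this question by a problem on partitions of boxes.

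Their example has $4(k-1)$ vertices. Take disjoint blue cliques $X_1,X_2$ and red cliques $Y_1,Y_2$, all of size $k-1$, and join $X_i$ completely to $Y_j$, in blue if $i=j$ and in red otherwise. They showed that this is asymptotically optimal, and Holzman~\cite{H} proved their conjecture that it is exactly optimal.

\begin{theorem} \label{main}
Let $k \ge 2$. If each vertex of a $2$-colored graph $G=(V,E)$ lies in a blue $k$-clique and in a red $k$-clique, then $|V| \ge 4(k-1)$.
\end{theorem}

In the equivalent language of cliques and independent sets, the theorem goes back to Entringer, Goddard and Henning~\cite{EGH}, who allowed two different sizes; another proof is due to Galvin~\cite{G}. It was later conjectured again by Feige and Pauzner~\cite{FP}, and proved again by Bitonti, Hogan and Walker Mackay~\cite{BHW}. Holzman's proof modifies a blue and a red clique cover until they intersect in a prescribed way, bounds the number of cliques by linear algebra, and then counts. The proof in~\cite{BHW} constructs probability measures on the cliques by linear programming duality, and then performs a weighted count.\footnote{We have not had access to the full texts of \cite{EGH} and \cite{G}. Our comparison of methods is therefore with \cite{H} and \cite{BHW}, and we cannot exclude an overlap with the two older notes.}

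Our proof, in Section~2, keeps Holzman's double count and replaces everything around it by one observation. The count does not need the cliques to cover the vertices. It needs only the weaker condition (\ref{cond}) below, and under that condition the pigeonhole principle lets us delete cliques until exactly $|V|$ of them are left. Section~2 is the complete proof of Theorem~\ref{main}. In Section~3 we use it to recover the description of the extremal graphs, and in Section~4 we treat unequal clique sizes and boxes.

\section{Proof of Theorem~\ref{main}}

Let $n=|V|$. For each vertex choose a blue and a red $k$-clique containing it. This gives a list of $2n$ cliques, in which repetitions count as separate entries. Write $b_v$ and $r_v$ for the numbers of blue and red cliques on the current list that contain $v$. Initially $b_v,r_v \ge 1$, so
\begin{equation} \label{cond}
(b_v-1)(r_v-1) \ge 0 \quad \textrm{for all } v \in V.
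\end{equation}

We shorten the list while preserving (\ref{cond}). The inequality fails at $v$ exactly when one of $b_v,r_v$ is $0$ and the other is at least $2$. So deleting a clique can make it fail at $v$ only if this is the sole listed clique of its color containing $v$, while at least two of the other color contain $v$. In that case say that $v$ \emph{protects} the clique. A vertex protects at most one clique. Hence, as long as more than $n$ cliques are listed, one of them is unprotected and can be deleted.

We arrive at a list of exactly $n$ cliques satisfying (\ref{cond}), say $b$ blue and $r$ red. Each has $k$ vertices, so $\sum_v (b_v+r_v)=kn$. A blue and a red clique share at most one vertex, so $\sum_v b_vr_v \le br$. As $b+r=n$, we get
\begin{equation} \label{count}
0 \le \sum_{v \in V} (b_v-1)(r_v-1) \le br-kn+n \le \frac{n^2}{4}-(k-1)n.
\end{equation}
Thus $n \ge 4(k-1)$. $\square$

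\section{The extremal graphs}

Holzman~\cite{H} extended the example of the introduction as follows. Take disjoint sets $X$ and $Y$ of size $2(k-1)$, and color the complete bipartite graph between them so that both color classes are $(k-1)$-regular. Add the edges needed to make the blue neighbors in $X$ of each $y \in Y$ a blue clique, and the red neighbors in $Y$ of each $x \in X$ a red clique. We call the resulting graphs \emph{standard}. They satisfy the hypothesis of Theorem~\ref{main}, and he showed that they account for all cases of equality.

\begin{theorem}[Holzman~\cite{H}] \label{equality}
If $G$ is as in Theorem~\ref{main} and $|V|=4(k-1)$, then $G$ has a standard spanning subgraph. In particular, if no edge of $G$ can be removed without violating the hypothesis, then $G$ is standard.
\end{theorem}

The first step below adapts a pigeonhole argument from Case~2 of Holzman's proof, and the second follows his Case~1.

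\bigskip

\noindent \textbf{Proof} Put $m=k-1$, so that $n=4m$. For every list of $n$ monochromatic $k$-cliques satisfying (\ref{cond}), equality holds throughout (\ref{count}). This means that
\begin{equation} \label{tight}
b=r=2m, \qquad \sum_{v \in V} b_vr_v=br, \qquad b_v=1 \textrm{ or } r_v=1 \textrm{ for each } v.
\end{equation}

We first find such a list with $b_v,r_v \ge 1$ for all $v$. Call a vertex of a listed clique \emph{private} if it lies in no other listed clique of that color. Starting from the original $2n$ cliques, delete cliques having no private vertex, one at a time. This preserves $b_v,r_v \ge 1$, so we are done if the length reaches $n$. Suppose that the process stops earlier. Then every listed clique has a private vertex, and this remains true under further deletions. Continue as in Section~2 until $n+1$ cliques are left. Since $n+1$ is odd, we may assume by symmetry that fewer are red than blue. If all the red cliques were protected, then one protecting vertex for each red clique (with $b_v \ge 2$) and one private vertex for each blue clique (with $b_v=1$) would be $n+1$ distinct vertices. So some red clique is unprotected. Deleting it leaves $n$ cliques satisfying (\ref{cond}) with $r<b$, contrary to (\ref{tight}).

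Now fix a list satisfying (\ref{tight}) with all $b_v,r_v \ge 1$. Every listed blue clique meets every listed red clique $R$ in exactly one vertex, so
\begin{equation} \label{row}
\sum_{v \in R} b_v=2m.
\end{equation}
This sum has $m+1$ positive terms, and every vertex lies in some such $R$. Hence $b_v \le m$ for all $v$, and likewise $r_v \le m$. By (\ref{tight}), each product $b_vr_v$ is at most $m$, while the $4m$ products add up to $4m^2$. Therefore $(b_v,r_v)$ is always $(m,1)$ or $(1,m)$.

If $m=1$, the listed cliques form a blue and a red perfect matching on four vertices. Their union is an alternating $4$-cycle, which is standard. If $m \ge 2$, let $X$ and $Y$ be the sets of vertices of type $(m,1)$ and $(1,m)$, respectively. By (\ref{row}), each listed red clique has one vertex in $X$ and $m$ in $Y$. Each vertex of $X$ lies in exactly one of these cliques, so $|X|=2m$. Symmetrically, $|Y|=2m$, and each vertex of $Y$ forms a listed blue clique with $m$ vertices of $X$. We have found $2m^2$ red and $2m^2$ blue edges between $X$ and $Y$, which exhaust all $4m^2$ pairs. Thus both color classes between $X$ and $Y$ are $m$-regular, and the union of the listed cliques is a standard graph. $\square$

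\section{Generalizations and applications}

\subsection{Cliques of different sizes}

The deletion argument makes no use of the sizes of the cliques. It therefore also proves the general lower bound of~\cite{EGH}, which is the main result of~\cite{BHW} as well.

\begin{theorem}[Entringer, Goddard and Henning~\cite{EGH}] \label{unequal}
Let $k,\ell \ge 2$. If each vertex of a $2$-colored graph on $n$ vertices lies in a blue $k$-clique and in a red $\ell$-clique, then $n \ge (\sqrt{k-1}+\sqrt{\ell-1})^2$.
\end{theorem}

\noindent \textbf{Proof} As in Section~2, we obtain a list of $b$ blue $k$-cliques and $r$ red $\ell$-cliques satisfying (\ref{cond}), with $b+r=n$. Summing (\ref{cond}) gives $0 \le br-kb-\ell r+n$, that is, $br \ge (k-1)b+(\ell-1)r$. In particular $b,r>0$, and by the Cauchy--Schwarz inequality
\[
n \ge (r+b)\left(\frac{k-1}{r}+\frac{\ell-1}{b}\right) \ge \left(\sqrt{k-1}+\sqrt{\ell-1}\right)^2. \quad \square
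\]

\subsection{Disjoint sub-boxes of a box}

For completeness we recall the application that motivated~\cite{BLLW} and~\cite{H}. Let $A_1,A_2$ be nonempty finite sets. A \emph{sub-box} of $A_1 \times A_2$ is a nonempty set $B_1 \times B_2$ with $B_i \subseteq A_i$.

\begin{corollary}[Holzman~\cite{H}]
Let $k \ge 2$. If every row and every column of $A_1 \times A_2$ meets at least $k$ members of a family of pairwise disjoint sub-boxes, then the family has at least $4(k-1)$ members.
\end{corollary}

\noindent \textbf{Proof} Following~\cite{BLLW}, join two members in blue if some row meets both, and in red if some column meets both. No pair receives both colors, since two sub-boxes whose projections intersect in each coordinate have a common point. The row and the column through any point of a member supply a blue and a red $k$-clique containing that member, so Theorem~\ref{main} applies. $\square$

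\end{document}
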